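# Complete Measurement of Spin Correlations in the Hubbard Model without Spatial Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that equal-time spin correlations of any order in a lattice Fermi gas can be obtained from the total atom numbers in the two spin states. The only controls are global spin rotations and pulses of a linear magnetic field gradient. We prove that $m$ gradient pulses determine every site-resolved $m$-spin correlator of an arbitrary state, and that on a large lattice no smaller number does. Longer sequences give explicit estimators whose statistical cost scales optimally with system size. For the balanced Hubbard model in thermal equilibrium, structure factors of every order remain accessible even if the Larmor phase is lost between pulses.

&nbsp;

Magnetic order is usually identified through correlations between pairs of spins. Several phases proposed for doped and frustrated Mott insulators are instead characterized by correlations among three or four spins, such as scalar chirality or valence-bond correlations [1]. Fermionic atoms in optical lattices realize the Hubbard model, in which such proposals can be tested [2]. Quantum gas microscopes resolve individual spins in planar samples [3], but many experiments, including those on large three-dimensional antiferromagnets [4], rely on collective signals.

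Without site resolution, the two-spin structure factor has been measured by Bragg scattering [4,5], and selected pair correlators by rearranging and merging atoms [6]. Wurz *et al.* [7] obtained the two-spin structure factor of an SU(2)-symmetric gas at arbitrary wave vector, using one gradient pulse inside a Ramsey sequence. Permutationally invariant tomography reaches higher orders from collective data, but recovers only the permutation-symmetric part of the state [8,9]. Even with site-resolved detection, global rotations alone leave many correlators inaccessible [10]. Spiral tomography [11] adds one gradient pulse to site-resolved detection and was shown numerically to reconstruct low-rank states. Randomized measurements have also been implemented with global pulses and programmable local detunings [12]. Finally, long pulse sequences in a field gradient can approximate arbitrary site-dependent rotations [13], at a length that grows with the lattice.

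Here, we extend the method of Ref. [7] to all orders, all spin components and all states, and determine the resources this requires. The idea is that each gradient pulse fixes one position in a suitable moment of the counting statistics. For $N$ sites and fixed order $m$ we establish four results. First, $m$ gradient pulses are sufficient and, for large $N$, necessary. Second, an unbiased estimator exists in closed form with at most $\lfloor 4m/3\rfloor$ pulses. Third, the number of shots must grow as $N^m$ even if every spin can be rotated individually. This scaling is reached by the closed-form estimator for short-range correlated states, and with $O(\log N)$ pulses for every state. Fourth, fewer than $10m$ pulses determine the translation-summed correlators of the balanced thermal gas without any phase coherence. To our knowledge, no earlier scheme with these controls and this readout was shown to be complete at a pulse number independent of $N$.

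We consider a box of $N=L^d$ sites with unit lattice constant. The motivating example is the Hubbard Hamiltonian

$$
\hat H=-t\sum_{\langle \mathbf r,\mathbf r'\rangle,\sigma}\hat c^\dagger_{\mathbf r\sigma}\hat c_{\mathbf r'\sigma}+U\sum_{\mathbf r}\hat n_{\mathbf r\uparrow}\hat n_{\mathbf r\downarrow}-\sum_{\mathbf r,\sigma}\mu_{\mathbf r}\hat n_{\mathbf r\sigma},\tag{1}
$$

with tunneling $t$, interaction $U$ and local chemical potential $\mu_{\mathbf r}$. Unless stated otherwise, the state is arbitrary. The operator $\hat{\boldsymbol\sigma}_{\mathbf r}=2\hat{\mathbf S}_{\mathbf r}$ is the Pauli vector on a singly occupied site and vanishes on an empty or doubly occupied one. For distinct sites $\mathbf x=(\mathbf x_1,\dots,\mathbf x_m)$ and axes $\alpha_a\in\{x,y,z\}$, the correlators and structure factors are

$$
C^{\alpha}(\mathbf x)=\Big\langle\prod_{a=1}^m\hat\sigma^{\alpha_a}_{\mathbf x_a}\Big\rangle,\qquad
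S^{\alpha}(\boldsymbol\kappa)=\frac1N\sum_{\mathbf x\ \mathrm{distinct}}e^{-i\sum_a\boldsymbol\kappa_a\cdot\mathbf x_a}\,C^{\alpha}(\mathbf x).\tag{2}
$$

The $\boldsymbol\kappa_a$ lie on the grid of spacing $2\pi/L$ in the Brillouin zone (BZ). Up to normalization and the on-site term, Ref. [7] measured the case $m=2$, $\boldsymbol\kappa_2=-\boldsymbol\kappa_1$.

The sequence starts by freezing the atomic motion. We then alternate $p+1$ global rotations with $p$ gradient pulses of adjustable wave vectors $\mathbf k_l$. In the Heisenberg picture, $\hat\sigma^z_{\mathbf r}$ becomes $\mathbf n(\mathbf r)\cdot\hat{\boldsymbol\sigma}_{\mathbf r}$ with

$$
\mathbf n(\mathbf r)=R_0\,Z(\mathbf k_1\cdot\mathbf r)\,R_1\cdots Z(\mathbf k_p\cdot\mathbf r)\,R_p\,\mathbf e_z.\tag{3}
$$

Here $R_l\in\mathrm{SO}(3)$, and $Z(\theta)$ rotates by $\theta$ about $z$. Each shot returns only the numbers $N_\uparrow$ and $N_\downarrow$ of atoms on singly occupied sites, doubly occupied sites being removed as in Ref. [7]. Pulses and counting are taken to be ideal. If a smaller box can be counted separately, $N$ refers to that box.

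As in permutationally invariant tomography [8], we separate the orders with a polynomial of the counts. Let $K_m$ be the Krawtchouk polynomial, the coefficient of $u^m$ in $(1+u)^{N_\uparrow}(1-u)^{N_\downarrow}$. With $M=N_\uparrow-N_\downarrow$ and $N_s=N_\uparrow+N_\downarrow$, one has $K_1=M$ and $K_2=(M^2-N_s)/2$. The generating function equals $\prod_{\mathbf r}(1+uz_{\mathbf r})$, where $z_{\mathbf r}\in\{0,\pm1\}$ are the unresolved single-site outcomes. At any filling, therefore,

$$
\langle K_m\rangle=\sum_{|A|=m}\Big\langle\prod_{\mathbf r\in A}\mathbf n(\mathbf r)\cdot\hat{\boldsymbol\sigma}_{\mathbf r}\Big\rangle,\tag{4}
$$

where $A$ runs over sets of $m$ sites.

To invert Eq. (4), we regard the correlators as a linear functional $C$ on the space $V=\bigoplus_{|A|=m}(\mathbb C^3)^{\otimes A}$. Then

$$
\langle K_m\rangle=C[v],\qquad v=R_0\,G(\mathbf k_1)\,R_1\cdots G(\mathbf k_p)\,R_p\,\Omega,\tag{5}
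$$

with $\Omega=\bigoplus_A\mathbf e_z^{\otimes A}$. The rotations act on every tensor factor, and $G(\mathbf k)$ acts on the factor $\mathbf r$ as $Z(\mathbf k\cdot\mathbf r)$. Sequences with $p$ gradient pulses determine $C$ on the complex span $V_p$ of their vectors $v$. This is the visible space in the terminology of Ref. [10].

We first construct an estimator for a chosen $C^\alpha(\mathbf x)$, adapting Fourier encoding and phase cycling from magnetic resonance [14,15]. We use $R_0$ to permute the spin axes cyclically so that $z$ is the least frequent of the $\alpha_a$, and work in that frame. Then $z$ occurs $m_z\le\lfloor m/3\rfloor$ times. We assign one pulse to each target site with axis $x$ or $y$, and two to each with axis $z$, so that $p=m+m_z\le\lfloor4m/3\rfloor$. Let $a(l)$ label the target of pulse $l$. Set $\psi_l=\pi/2$ if its axis is $y$, and $\psi_l=0$ otherwise.

Write $Y_\theta(\beta)=Z(\theta)Y(\beta)Z(-\theta)$, where $Y(\beta)$ rotates by $\beta$ about $y$. The choice $R_l=Y_{\varphi_l}(\beta_l)$ and $\mathbf k_l=\mathbf q_l-\mathbf q_{l-1}$, with $\mathbf q_0=0$, gives

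$$
\mathbf n(\mathbf r)=Y_{\mathbf q_1\cdot\mathbf r+\varphi_1}(\beta_1)\cdots Y_{\mathbf q_p\cdot\mathbf r+\varphi_p}(\beta_p)\,\mathbf e_z.\tag{6}
$$

In each shot we draw all settings independently. The $\mathbf q_l$ are uniform on the BZ grid, and the $\varphi_l$ are uniform on $[0,2\pi)$. Each $\beta_l$ takes the values $(2j-1)\pi/(2m)$, $j=1,\dots,2m$, with probability $[2m\sin(\beta_l/2)]^{-2}$. The single-shot estimator

$$
\widetilde C=W_{\mathbf x}K_m,\qquad
W_{\mathbf x}=(-1)^{m_z}\prod_{l=1}^p 2m\sin(m\beta_l)\cos\!\big(\mathbf q_l\cdot\mathbf x_{a(l)}+\varphi_l-\psi_l\big)\tag{7}
$$

has mean exactly $C^\alpha(\mathbf x)$. The target sites enter only through the weight, so one data set serves all positions.

To verify this, we use the interpolation formula of Riesz [16], known in quantum computing as a parameter-shift rule. It states that the above probabilities sum to one, and that $m\sin(m\beta)f(\beta)$ averages to $f'(0)$ for every trigonometric polynomial $f$ of degree at most $m$. The vector $v$ is such a polynomial in each $\beta_l$. The average over $\beta_l$ thus replaces the $l$th rotation by $\sum_{\mathbf r}g_{\mathbf r}(\mathbf q_l\cdot\mathbf r+\varphi_l)$. Here $g_{\mathbf r}(\theta)$ acts on the factor $\mathbf r$ as $g(\theta)=\partial_\beta Y_\theta|_{\beta=0}$, and annihilates summands with $\mathbf r\notin A$. Since $g(\theta)=g(0)\cos\theta+g(\pi/2)\sin\theta$,

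$$
\mathbb E_{\mathbf q,\varphi}\big[2\cos(\mathbf q\cdot\mathbf x_a+\varphi-\psi)\,g(\mathbf q\cdot\mathbf r+\varphi)\big]
=\mathbb E_{\mathbf q}\,g\big(\psi+\mathbf q\cdot(\mathbf r-\mathbf x_a)\big)=\delta_{\mathbf r,\mathbf x_a}\,g(\psi).\tag{8}
$$

Hence $\mathbb E[W_{\mathbf x}v]=(-1)^{m_z}\prod_lg_{\mathbf x_{a(l)}}(\psi_l)\,\Omega$. A summand survives only if $A$ contains all $m$ targets, which fixes $A$. The relations $g(0)\mathbf e_z=\mathbf e_x$, $g(\pi/2)\mathbf e_z=\mathbf e_y$ and $g(0)^2\mathbf e_z=-\mathbf e_z$ complete the proof. No small-angle approximation is involved.

For example, in an SU(2)-symmetric state the scalar chirality is $\langle\hat{\boldsymbol\sigma}_1\cdot(\hat{\boldsymbol\sigma}_2\times\hat{\boldsymbol\sigma}_3)\rangle=6C^{xyz}$. The dimer correlator is $\langle(\hat{\boldsymbol\sigma}_1\cdot\hat{\boldsymbol\sigma}_2)(\hat{\boldsymbol\sigma}_3\cdot\hat{\boldsymbol\sigma}_4)\rangle=3C^{xxxx}+6C^{xxyy}$. Each follows from Eq. (7) with four gradient pulses. Neither is available to a microscope with global rotations alone, which measures only the part of $C^\alpha$ that is symmetric in the spin indices.

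We now show that $m$ pulses always suffice, that is, $V_m=V$. Let $|A,s\rangle$ be the spherical basis of $V$, with $s_{\mathbf r}\in\{+1,0,-1\}$ for $\mathbf r\in A$. Let $E_{\mathbf r}$ and $F_{\mathbf r}$ raise and lower $s_{\mathbf r}$ with unit coefficient, giving zero if $\mathbf r\notin A$ or if the allowed range is exceeded. The sums $E=\sum E_{\mathbf r}$ and $F=\sum F_{\mathbf r}$ are proportional to the ladder operators of global rotations, so they preserve $V_p$. A gradient multiplies $|A,s\rangle$ by $e^{-i\mathbf k\cdot\mathbf X}$, where $\mathbf X=\sum_{\mathbf r}s_{\mathbf r}\mathbf r$. By Fourier transformation in $\mathbf k$, the projection onto any value of $\mathbf X$ maps $V_p$ into $V_{p+1}$.

We describe $s$ by the multiset $D$ in which $\mathbf r$ occurs $1-s_{\mathbf r}$ times. Then $\mathbf X=\Sigma A-\Sigma D$, where $\Sigma$ denotes the sum of the positions. We also define $\Phi=\sum_{\mathbf r\in D}|\mathbf r|^2$. Take a target $|A_*,s_*\rangle$ with at least one entry $+1$, at a site $\mathbf x_0$. We start from $E^m\Omega/m!\in V_0$, which is the sum over all $A$ with $D$ empty, and proceed in four steps.

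(i) Project onto $\Sigma A=\Sigma A_*$. No operation changes $A$, so each later projection fixes $\Sigma D$.

(ii) For each other target site $\mathbf x_a$ with entry $+1$, apply $F$, project onto $\Sigma D=\mathbf x_a$, and apply $E$. This retains exactly the sets containing $\mathbf x_a$ and leaves $D$ empty.

(iii) For each target site with entry $0$, apply $F$ and project so that $\Sigma D$ increases by $\mathbf x_a$. This adds $\mathbf x_a$ to $D$.

(iv) For each target site with entry $-1$, apply $F^2$ and project so that $\Sigma D$ increases by $2\mathbf x_a$.

This uses exactly $m$ projections. Only step (iv) is ambiguous, since it may add any pair $\mathbf r,\mathbf r'$ with $\mathbf r+\mathbf r'=2\mathbf x_a$ to $D$. However,

$$
|\mathbf r|^2+|\mathbf r'|^2=2|\mathbf x_a|^2+\tfrac12|\mathbf r-\mathbf r'|^2.\tag{9}
$$

Every resulting term therefore has $\Phi\ge\Phi_*$, with equality only if $\mathbf r=\mathbf r'=\mathbf x_a$ each time. In that case $D=D_*$, and $A$ contains the $m-1$ target sites other than $\mathbf x_0$. Step (i) then forces $A=A_*$. Consequently,

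$$
|A_*,s_*\rangle+\big(\text{terms with }\Phi>\Phi_*\big)\in V_m,\tag{10}
$$

and there is no remainder if $s_*$ has no entry $-1$.

Two kinds of target remain. One with an entry $-1$ but no entry $+1$ is, up to a sign, a global $\pi$ rotation of a target without remainder, so it lies in $V_m$. The target with all entries zero lies in $V_m$ by Eq. (7), because equal axes give $m_z=0$ after relabeling. As $\Phi$ takes finitely many values, downward induction on $\Phi$ places every basis vector in $V_m$.

It follows that $3^m\binom Nm$ suitable sequences determine all $m$-spin correlators by linear inversion. With one atom per site, $m$ gradient pulses give every $m$-site density matrix, and $N$ pulses give the full state, whatever its rank or symmetry.

Addressing even one spin takes more pulses on a large lattice. The entries of the total rotation in Eq. (3), minus the identity, are sums of at most $3^p$ plane waves. By the Vandermonde determinant, such a sum vanishes along a whole lattice row if it vanishes on $3^p$ consecutive sites. Rotating one site alone thus requires $3^p>(L-1)/2$.

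The number $m$ cannot be reduced. Global rotations act on $V$ through angular momenta $J\le m$, so they span an operator space of dimension at most $\sum_{J\le m}(2J+1)^2\le(2m+1)^3$. The gradients span at most $(2m)^dN$ dimensions, one for each value of $\mathbf X$. By Eq. (5),

$$
\dim V_p\le(2m+1)^{3(p+1)}(2m)^{dp}N^p.\tag{11}
$$

For $p<m$ and large $N$, this is less than $\binom Nm$. There is then a nonzero real $\tau\in V$ orthogonal to every $v$. For $m\ge2$ it can be chosen rotationally invariant, since each $A$ carries at least one invariant tensor.

Let $\hat\tau$ be the corresponding sum of $m$-spin operators. For small $\epsilon$, $(1+\epsilon\hat\tau)/2^N$ is a state with one atom per site, nonzero $m$-spin correlators, and no correlators of any other order. By Eq. (4), $\langle K_j\rangle=0$ for all $j\ge1$ and all sequences with $p$ gradient pulses. The polynomials $K_0,\dots,K_N$ have degrees $0,\dots,N$ in $N_\uparrow$, so their means fix the count distribution. The state is therefore indistinguishable from the maximally mixed one.

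We next turn to the number of shots. Let $\mathcal K$ be the maximum of $\langle K_m^2\rangle$ over the axes $\mathbf n(\mathbf r)$. Equation (7) gives

$$
\operatorname{Var}\widetilde C\le(2m^2)^p\,\mathcal K.\tag{12}
$$

We call a state short-range correlated if the joint cumulants of up to $2m$ outcomes $z_{\mathbf r}$, summed in absolute value over all positions but one, are bounded independently of $N$ and of the axes. The first $2m$ cumulants of $M$ are then $O(N)$, and $\langle(M-\langle M\rangle)^{2m}\rangle=O(N^m)$. We include in this definition that there is no static magnetization pattern, meaning $\langle M\rangle=O(\sqrt N)$ for all axes. This condition is automatic under SU(2) symmetry. The power sums of the $z_{\mathbf r}$ equal $M$ or $N_s$, so Newton's identities give $|K_m|\le c_m(|M|+\sqrt N)^m$, with $c_m$ depending only on $m$. Thus $\mathcal K=O(N^m)$, and $O(N^m/\epsilon^2)$ shots give accuracy $\epsilon$.

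Structure factors need fewer shots. To estimate $\sum_{\mathbf x}f(\mathbf x)C^\alpha(\mathbf x)$, we form $W=\sum_{\mathbf x}f(\mathbf x)W_{\mathbf x}$ and reweight the distribution of settings by $|W|/\mathbb E|W|$. The estimator $K_m(W/|W|)\,\mathbb E|W|$ is then unbiased. Expanding the cosines of Eq. (7) into exponentials gives $\mathbb E|W|\le(2m)^p\|f\|$, where $\|f\|$ is the sum of the moduli of the plane-wave coefficients of $f$. This norm is submultiplicative, and it equals one for a plane wave on the grid and for a Kronecker delta. The indicator of distinct sites is $\prod_b(1-\sum_{a<b}\delta_{\mathbf x_a,\mathbf x_b})$, so Eq. (2) has $\|f\|\le m!/N$. For short-range correlated states,

$$
\operatorname{Var}\widetilde S\le(2m)^{2p}(m!)^2\,\mathcal K/N^2=O(N^{m-2}).\tag{13}
$$

Neither exponent can be lowered, even with arbitrary and adaptively chosen axes at every site. Consider $\rho_\epsilon=2^{-N}\prod_{c=1}^h(1+\epsilon\hat O_c)$, where the $\hat O_c$ are products of $m$ Pauli operators on disjoint sets $A_c$. For any axes, the outcomes have probability $2^{-N}\prod_c(1+\epsilon_c\prod_{\mathbf r\in A_c}z_{\mathbf r})$ with $|\epsilon_c|\le\epsilon$. In the state $\rho_0$, a product of $j$ distinct outcomes has conditional mean $K_j/\binom Nj$ given the counts, and $\langle K_iK_j\rangle=\delta_{ij}\binom Nj$. The variance of the likelihood ratio of the counts therefore obeys

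$$
\chi^2\le\sum_{j=1}^h\epsilon^{2j}\binom hj^{2}\Big/\binom N{jm}.\tag{14}
$$

Each shot adds at most this amount to the relative entropy between the two measurement records. By Pinsker's inequality, distinguishing $\rho_\epsilon$ from $\rho_0$ with probability $2/3$ requires a total of at least $2/9$. Taking $h=1$, any protocol that estimates a given correlator to better than $\epsilon/2$ with this probability needs

$$
N_{\rm shots}\ge\frac{2}{9\epsilon^2}\binom Nm.\tag{15}
$$

For structure factors with $m\ge2$, take $h=\lfloor N/m\rfloor-1$ and all Pauli axes along $z$. Then $S^{z\cdots z}(0)=m!\,h\epsilon/N$ is of order $\epsilon$. Using $\binom N{jm}\ge\binom{h+1}j^m$ and $\binom{h+1}{j}\ge h+1$ in Eq. (14) gives $\chi^2\le(h+1)^{2-m}\epsilon^2/(1-\epsilon^2)$. Hence of order $N^{m-2}/\epsilon^2$ shots are necessary.

Longer sequences remove the restriction to short-range correlations and come within a factor $O(3^m)$ of Eq. (15). We draw each $R_l$ uniformly from SO(3) and each $\mathbf k_l$ uniformly from the continuous BZ. Borrowing the weight used for local classical shadows [17], we set

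$$
\widetilde C'=3^mK_m\prod_{a=1}^m n^{\alpha_a}(\mathbf x_a).\tag{16}
$$

For every state, this estimator has bias at most $\delta$ and second moment at most $3^m\binom Nm+\delta$, provided that

$$
p\ge32\,(3m)^4\ln\!\big[(27N^2)^m/\delta\big].\tag{17}
$$

Suppose first that the $\mathbf n(\mathbf r)$ are independent and uniform on the sphere. Terms that are odd in any $\mathbf n(\mathbf r)$ then vanish. Only the target set contributes to the mean, which equals $C^\alpha(\mathbf x)$. In the second moment, a double sum over sets $A$ and $B$, only $A=B$ contributes, and each such term is at most $3^m$. It remains to show that the sequence approaches this distribution on any $\ell$ sites, at a rate independent of their positions.

For this we use Barrington's commutator construction [18]. Any rotation $\mathcal R$ of a site $\mathbf r$ can be realized, with $2^j$ other specified sites left unchanged, by $4^j$ gradient pulses and global rotations. For one other site $\mathbf r'$, apply a gradient with $\mathbf k\cdot(\mathbf r-\mathbf r')$ equal to the desired angle, cancel the phase at $\mathbf r'$ globally, and conjugate to the desired axis. For the induction, write $\mathcal R=\mathcal A\mathcal B\mathcal A^{-1}\mathcal B^{-1}$, where $\mathcal A$ rotates by half the angle and $\mathcal B$ by $\pi$ about a perpendicular axis. Realize $\mathcal A$ so that it fixes one half of the other sites, and $\mathcal B$ so that it fixes the other half. The commutator fixes both halves. On $\ell$ sites, every single-site rotation therefore takes fewer than $4\ell^2$ gradient pulses.

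A standard comparison argument [19] converts this length into a rate. In a finite-dimensional unitary representation of $\mathrm{SO}(3)^\ell$, let $\Pi_R$, $\Pi_G$ and $\Pi_\infty$ be the averages over global rotations, gradients and independent rotations. All three are orthogonal projectors. They commute with the single-site averages, so we can work in a joint eigenspace of the latter. Outside the range of $\Pi_\infty$, the average at some site $\mathbf r$ vanishes on this eigenspace.

Let $\xi=\Pi_R\xi$ be a unit vector in it. The mean of $\|\mathcal R\xi-\xi\|^2$ over rotations of $\mathbf r$ is 2, so some $\mathcal R$ moves $\xi$ by at least $\sqrt2$. Global rotations fix $\xi$, and a gradient moves it by at most $2\|(1-\Pi_G)\xi\|$. The triangle inequality gives $\sqrt2\le8\ell^2\|(1-\Pi_G)\xi\|$, and hence

$$
\big\|(\Pi_R\Pi_G\Pi_R)^p-\Pi_\infty\big\|\le e^{-p/(32\ell^4)}.\tag{18}
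$$

The operator $(\Pi_R\Pi_G\Pi_R)^p$ is the average over our sequences. Each of the first two moments of Eq. (16) is a sum of at most $N^{2m}$ terms, with prefactor at most $9^m$. Each term contracts a tensor product of vectors $\mathbf n(\mathbf r)$ on $\ell\le3m$ sites with a fixed tensor. That tensor has at most $3^{2m}$ nonzero entries, each bounded by one, so its norm is at most $3^m$. Both moments thus differ from their values for independent axes by at most $(27N^2)^me^{-p/[32(3m)^4]}$, which proves the claim.

Finally, we consider fluctuations of the bias field. The sequences above require a known Larmor phase, whereas the measurement of Ref. [7] does not. Suppose that each gradient pulse adds an unknown, independent and uniformly distributed rotation about $z$. Let $I$ invert all positions through the center of the box and send $s\to-s$. Write $[A,s]$ for the sum of all translates, within the box, of $|A,s\rangle$ and of $I|A,s\rangle$. We show that fewer than $10m$ pulses still determine $C$ on every $[A,s]$ with $m\ge2$ and $\sum s_{\mathbf r}=0$.

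The random phase attaches to each $G$ in Eq. (5) the projector onto $\sum s_{\mathbf r}=0$. We set $R_0=1$ and, by linearity, replace every other $R_l$ by $EF$. This operator conserves $\sum s_{\mathbf r}$, so the projectors have no effect. Fourier transformation in the $\mathbf q_l$ then yields any product of the operators

$$
T(\mathbf w)=\sum_{\mathbf r}E_{\mathbf r+\mathbf w}F_{\mathbf r},\qquad\mathbf w\neq0,\tag{19}
$$

acting on $\Omega$, at one pulse per factor. These operators are invariant under translations and commute with $I$. The results are therefore combinations of the vectors $[A,s]$.

We use downward induction on the diameter of $A$. Let the target have diameter $|\mathbf w|$, with $\mathbf w=\mathbf x_m-\mathbf x_1$, and write $T_\pm=T(\pm\mathbf w)$. The vector $T_+\Omega$ contains only sets with a pair of sites separated by $\mathbf w$. Contributions from sets of larger diameter are known by induction and can be subtracted at the end. In the remaining sets the pair is unique, since two such pairs would form a parallelogram with a diagonal longer than $|\mathbf w|$. We measure positions relative to this pair, and call the other sites interior. The operators $T_\pm$ act only on the two end entries $(s_1,s_m)$, and

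$$
Q_0=T_+^2T_-^2,\qquad Q_1=T_+T_--Q_0-T_-T_+^2T_-,\qquad Q_2=(1-T_+T_-)(1-T_-T_+)\tag{20}
$$

project them onto $\{(-,+)\}$, $\{(-,0),(0,+)\}$ and $\{(-,-),(+,+)\}$, respectively.

In $T_+\Omega$ the ends are $(-,+)$ and all interior entries vanish. Let $\nu$ be the sum of the interior entries. The move $Q_{\nu+1}T(\mathbf x_a-\mathbf x_m)$ raises the interior entry at $\mathbf x_a$ and lowers $s_m$. The move $Q_{\nu-1}T(\mathbf x_m-\mathbf x_a)$ does the reverse. By Eq. (20), only a move leaving $\nu=0$ has a second outcome, in which $s_1$ is raised. For the first move, this outcome is the image of the intended one under $I$. It remains so under all later operations, since they commute with $I$.

After applying $I$ to the target if necessary, its interior sum is $0$, $1$ or $2$. We assign one raising to each interior entry $+1$, one lowering to each entry $-1$, and one of each to each entry $0$. We begin with a raising, alternate between $\nu=1$ and $\nu=2$, and return to $\nu=0$ only in the last move, if at all. Every interior target site is acted on, so only translates of the target set and of its mirror image survive. At most two applications of $T_-$ then produce the required end entries. This gives a nonzero multiple of the target $[A,s]$ with at most $1+10(m-2)+2<10m$ pulses.

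Now take a thermal state of Eq. (1) with $\mu_{\mathbf r}$ symmetric under inversion. Components with $\sum s_{\mathbf r}\ne0$ vanish by spin conservation, and odd orders vanish by time reversal. For even $m$, inversion combined with a $\pi$ spin rotation shows that the two halves of $[A,s]$ contribute equally. All structure factors with $\sum_a\boldsymbol\kappa_a=0$ are therefore determined without phase coherence.

In conclusion, two atom numbers per shot determine the spin correlations of a lattice gas completely, and on a large lattice order $m$ requires exactly $m$ gradient pulses. Longer sequences reach the smallest statistical scaling that local rotations and counting allow. The constants in Eqs. (12), (13) and (17) are large, and we have not bounded the noise amplification of the two reconstructions that proceed by induction. Together with Eq. (15), this points to low orders in small or coarsely resolved regions as the first application, for instance to chiral and valence-bond correlations in experiments without a quantum gas microscope.

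---

[1] P. A. Lee, N. Nagaosa, and X.-G. Wen, Rev. Mod. Phys. **78**, 17 (2006).

[2] T. Esslinger, Annu. Rev. Condens. Matter Phys. **1**, 129 (2010).

[3] C. Gross and W. S. Bakr, Nat. Phys. **17**, 1316 (2021).

[4] H.-J. Shao *et al.*, Nature **632**, 267 (2024).

[5] R. A. Hart *et al.*, Nature **519**, 211 (2015).

[6] Y. Kiefer, L. Fischer, Z. Zhu, K. Viebahn, and T. Esslinger, arXiv:2606.13772.

[7] N. Wurz, C. F. Chan, M. Gall, J. H. Drewes, E. Cocchi, L. A. Miller, D. Pertot, F. Brennecke, and M. Köhl, Phys. Rev. A **97**, 051602(R) (2018); arXiv:1709.08231.

[8] G. Tóth *et al.*, Phys. Rev. Lett. **105**, 250403 (2010).

[9] S. Yamashika and D. Yamamoto, arXiv:2607.23579.

[10] K. Van Kirk, J. Cotler, H.-Y. Huang, and M. D. Lukin, arXiv:2212.06084.

[11] G. Marmorini, T. Fukuhara, and D. Yamamoto, PRX Quantum **7**, 010355 (2026); arXiv:2411.16603.

[12] A. S. Matsoukas-Roubeas *et al.*, arXiv:2604.24854.

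[13] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[14] J. Pauly, D. Nishimura, and A. Macovski, J. Magn. Reson. **81**, 43 (1989).

[15] G. Bodenhausen, H. Kogler, and R. R. Ernst, J. Magn. Reson. **58**, 370 (1984).

[16] M. Riesz, Jahresber. Dtsch. Math.-Ver. **23**, 354 (1914); see also D. Wierichs, J. Izaac, C. Wang, and C. Y.-Y. Lin, Quantum **6**, 677 (2022).

[17] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[18] D. A. Barrington, J. Comput. Syst. Sci. **38**, 150 (1989).

[19] P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993).
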